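# A short proof of the golden-ratio zero–one law for existential monadic sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhukovskii proved that $G(n,p)$, with $p$ constant, obeys the zero–one law for sentences $\exists X\,\phi(X)$ of first-order quantifier depth two exactly when $p\notin\{\frac{3-\sqrt5}2,\frac{\sqrt5-1}2\}$, and that even convergence fails at these two values. We give a short self-contained proof. The logical part has two cases, and the critical behaviour comes from an exact identity with a binomial probability. In a separate final section, the same method gives a single sentence, with one set variable and two first-order variables, whose probability diverges for every $p\in(0,1)$.

## 1. Introduction

Fix $p\in(0,1)$ and put $q=1-p$. An *existential monadic* (EMSO) sentence has the form $\exists X_1\dots\exists X_r\,\phi$. Here the $X_i$ are sets of vertices, and $\phi$ is a first-order sentence using adjacency $\sim$, equality and the $X_i$. Its *depth* is the quantifier depth of $\phi$. Let $\mathcal E_1^2$ be the class of EMSO sentences with one set variable and depth at most two.

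First-order sentences obey the zero–one law in $G(n,p)$ [4, 5]. Le Bars [7] showed that the probability of an EMSO sentence in $G(n,1/2)$ need not converge. Zhukovskii determined what happens for $\mathcal E_1^2$.

**Theorem 1** ([10, Theorem 2.1]). *If $p\notin\{\frac{3-\sqrt5}2,\frac{\sqrt5-1}2\}$, then $\mathbb P(G(n,p)\models\varphi)$ tends to $0$ or $1$ for every $\varphi\in\mathcal E_1^2$. At each of the two exceptional values, there is $\varphi\in\mathcal E_1^2$ for which this probability has lower limit $0$ and upper limit $1$.*

The exceptional values are the solutions of $p=q^2$ and $q=p^2$.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [10]. It reduces the problem to maximal and dominating cliques by a long case analysis of an Ehrenfeucht game. It then makes five second-moment estimates, for two random variables in several ranges of $p$, and two asymptotic maximisations of first moments.

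The threshold $(3-\sqrt5)/2$ for the existence of a dominating clique is due to Culberson, Gao and Anton [3]; see also Nehéz, Olejár and Demetrian [8].

Zhukovskii also gave, for every $p$, a non-convergent EMSO sentence with one set variable and another with three first-order variables [10, Theorem 2.2]. Popova and Zhukovskii [9] obtained one set variable and two first-order variables simultaneously for $p=1/2$. Akhmejanova and Zhukovskii [1] obtained two first-order variables for all $p$, with a sentence using three set variables.

### What is new

Sections 2–4 prove Theorem 1 in full, with three simplifications.

1. **One copying argument replaces the game analysis.** Unless $X$ or its complement is a clique or an independent set, $X$ can be imitated in any sufficiently random graph by one construction. We never list the possible configurations.
2. **First moments are written as binomial probabilities.** At $p=q^2$, the relevant expectation is exactly $(k+1)\,\mathbb P(\mathrm{Bin}(n,q^k)=k+1)$. This explains the oscillation, and nothing has to be maximised. The case $p<q^2$ becomes one application of dominated convergence.
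3. **Only one second moment involves domination.** For all $p>q^2$, the usual count of ordinary cliques suffices. At $p=q^2$, the partial overlaps are bounded by two geometric series.

From [10] I keep the idea of reducing to maximal and dominating cliques, the non-convergent sentence, and the two subsequences of $n$. No result of [10] is used.

Section 5 is not needed for Theorem 1. It applies the same method to prove the following.

**Theorem 2.** *There are three EMSO sentences, not depending on $p$, with respectively*

- *(a) one set variable and two first-order variables,*
- *(b) one set variable and depth three,*
- *(c) two set variables and depth two,*

*such that, for every $p\in(0,1)$, the probability of each in $G(n,p)$ has lower limit $0$ and upper limit at least $1/(4\pi+1)$.*

Part (a) contains both assertions of [10, Theorem 2.2] and the failure of the convergence law proved in [1]. To my knowledge it is new for general $p$. Parts (b) and (c) show that neither restriction defining $\mathcal E_1^2$ can be relaxed in Theorem 1, for any $p$.

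### Conventions and tools

"A.a.s." means with probability tending to $1$. We write $N(v)$ for the neighbourhood of $v$. A vertex is not counted as its own non-neighbour. A set is *dominating* if every vertex outside it has a neighbour in it. Put
$$\beta(a,t)=\mathbb P(\mathrm{Bin}(n,q^a)=t)=\binom nt q^{at}(1-q^a)^{n-t}.$$

Besides Stirling's formula and the inequalities of Markov and Chebyshev, we use two standard facts.

*Chernoff's bound* [6, Theorem 2.1]. For every $\gamma>1$ there is $c>0$ with the following property. If $B$ is binomial with mean $\lambda$, and one of $\lambda,t$ is at least $\gamma$ times the other, then $\mathbb P(B=t)\le e^{-c\max(\lambda,t)}$.

*The second-moment bound.* Suppose $Z$ counts the occurrences in a family of events that are permuted transitively by relabelling vertices, and let $\mathcal A$ be one of these events. Then $\mathbb EZ^2=\mathbb EZ\cdot\mathbb E[Z\mid\mathcal A]$, so Cauchy–Schwarz gives
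$$\mathbb P(Z>0)\ge\frac{\mathbb EZ}{\mathbb E[Z\mid\mathcal A]}.\tag{1}$$

## 2. Reduction to cliques

Call a graph on $\{1,\dots,n\}$ *rich* if, for all vertex sets $A\subseteq R$ with $|R|\le31$, there are both an odd and an even vertex $z\notin R$ with $N(z)\cap R=A$. The complement of a rich graph is rich. The graph $G(n,p)$ is a.a.s. rich, since the failure probability is at most
$$O(n^{31})\bigl(1-\min(p,q)^{31}\bigr)^{n/2-32}.$$

Cliques with at least two vertices come in four *kinds*: maximal or not, and dominating or not.

**Lemma 3.** *Let $G$ and $H$ be rich. Suppose they contain the same kinds of cliques, and so do their complements. Then $G$ and $H$ satisfy the same sentences of $\mathcal E_1^2$.*

*Proof.* View a set $X$ as a colouring $\chi$ of the vertices by $0$ and $1$. The *type* of a vertex $v$ consists of its colour together with the set
$$\{(\chi(u),\mathbf 1_{u\sim v}):u\ne v\}\subseteq\{0,1\}^2.$$
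There are at most $32$ types. Call $v$ *full* if it has a neighbour and a non-neighbour of each colour. There are two full types, one of each colour.

The type of $x$ determines the truth of every formula $\psi(x)$ of quantifier depth at most one. Hence the set of types that occur determines the truth of every first-order sentence of depth at most two. By symmetry, it suffices to take any colouring of $G$ and find a colouring of $H$ with the same set of types.

**Case 1: some colour class $K$ is a clique or an independent set.** Complementing both graphs if necessary, assume that $K$ is a clique.

In a rich graph, every vertex $v$ has a neighbour and a non-neighbour outside any given clique $K$. This is clear if $K\subseteq\{v\}$. Otherwise, choose both among the non-neighbours of a vertex of $K\setminus\{v\}$.

If $|K|\le1$, the set of types therefore depends only on the size and colour of $K$, and we use a class of the same size in $H$.

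If $|K|\ge2$, all vertices of $K$ have one fixed type. The type of an outside vertex records whether it is adjacent to all of $K$, to none of $K$, or to some but not all of $K$. The third possibility always occurs, by richness. The kind of $K$ says which of the first two occur. So we use a clique of the same kind in $H$.

**Case 2: neither class is a clique or an independent set.** We first show that each class $S$ contains a full vertex. Let $T$ be the other class.

Some $x\in S$ has both a neighbour and a non-neighbour in $S$. Otherwise every vertex of $G[S]$ would be isolated or universal, and $S$ would be independent or a clique. In particular $|S|\ge3$, and likewise $|T|\ge3$.

If $x$ is not full, all vertices of $T$ have the same adjacency to $x$. Richness gives a vertex $z$ with the opposite adjacency to $x$, and with a neighbour and a non-neighbour in each of $S\setminus\{x\}$ and $T$. Then $z\in S$ and $z$ is full.

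Now let $R$ consist of one vertex of each non-full type occurring in $G$, so $|R|\le30$. Using richness, build an induced copy of $G[R]$ in $H$ one vertex at a time. Call it $R$ too, and copy its colours. In either graph, the *cell* of $A\subseteq R$ is the nonempty set
$$\{z\notin R:N(z)\cap R=A\}.$$
If a cell is monochromatic in $G$, give its colour to the whole corresponding cell of $H$. Otherwise, colour the vertices of that cell of $H$ by their parity.

Corresponding cells carry the same sets of colours, so the vertices of $R$ keep their types.

Each colour $i$ occurs in some cell, because the full vertices of $G$ lie outside $R$. In $H$, all vertices of parity $i$ in that cell have colour $i$. By richness applied to $R\cup\{v\}$, every $v\notin R$ has a neighbour and a non-neighbour among them. Thus all vertices of $H$ outside $R$ are full, and both full types occur. The two sets of types agree. ∎

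## 3. The zero–one law

**Lemma 4.** *If $p<q^2$, then a.a.s. exactly the two non-dominating kinds of cliques occur in $G(n,p)$. If $p>q^2$, then a.a.s. all four kinds occur.*

*Proof.* In a rich graph, any edge is a clique that is neither maximal nor dominating, and it extends to a maximal clique.

**Suppose $p<q^2$.** It suffices to exclude dominating cliques. Their expected number is
$$\sum_{k\ge1}\binom nk p^{\binom k2}(1-q^k)^{n-k}=\sum_{k\ge1}(p/q^2)^{\binom k2}q^{-k}\,\beta(k,k).$$
The weights $(p/q^2)^{\binom k2}q^{-k}$ are summable and do not depend on $n$. Also $\beta(k,k)\le1$, and $\beta(k,k)\to0$ for each fixed $k$. The sum tends to $0$ by dominated convergence.

**Suppose $p>q^2$.** Fix $\rho$ with $\max(p,q)<\rho<\sqrt p$, and put $k=k(n)=\lceil\log_{1/\rho}n\rceil$. Since $n=\Theta(\rho^{-k})$,
$$n(p^k+kq^{k-1})\to0\qquad\text{and}\qquad k^2p^{-k/2}/n\to0.\tag{2}$$

Let $Y$ count the $k$-cliques. Two uniformly random $k$-sets share $j$ vertices with probability at most $(k^2/n)^j$. So the usual variance calculation (cf. [2]) gives
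$$\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le\sum_{j=2}^k(k^2/n)^jp^{-\binom j2}\le\sum_{j\ge2}\bigl(k^2p^{-k/2}/n\bigr)^j\to0.$$
Hence a.a.s. $Y>\mathbb EY/2$.

As in [8], we compare the cliques we want with all cliques. Call a $k$-clique *bad* if some outside vertex is adjacent to all of its vertices, or to at most one of them. By (2), the expected number of bad cliques is at most $n(p^k+kq^{k-1})\,\mathbb EY=o(\mathbb EY)$. By Markov's inequality, a.a.s. some $k$-clique is not bad. It is maximal and dominating. Deleting one of its vertices gives a dominating clique that is not maximal.

It remains to find a maximal clique that is not dominating. Expose the set $W$ of non-neighbours of vertex $1$. A.a.s. $m=|W|\ge qn/2$. Next expose the graph on $W$. By what we just proved, it a.a.s. has a maximal clique $K$ of size $k(m)$. The edges between $K$ and $N(1)$ are still unexposed, so the probability that a vertex of $N(1)$ extends $K$ is at most
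$$np^{k(m)}\le(2/q)\,mp^{k(m)}\to0.$$
Thus a.a.s. $K$ is maximal in the whole graph, and it does not dominate vertex $1$. ∎

If $p\ne q^2$ and $q\ne p^2$, Lemma 4 applies both to $G(n,p)$ and to its complement. So a.a.s. $G(n,p)$ is rich, and the kinds of cliques in it and in its complement form two lists that depend only on $p$. By Lemma 3, all graphs with these properties satisfy the same sentences of $\mathcal E_1^2$. This proves the first assertion of Theorem 1.

## 4. The exceptional values

By complementation it suffices to treat $p=q^2$. Let $\varphi$ say:

> There is a clique $X$ such that every vertex outside $X$ has a neighbour in $X$, and some vertex outside $X$ is adjacent to all of $X$.

Each of the three conditions on $X$ has depth two, so $\varphi\in\mathcal E_1^2$.

Call a pair $(K,v)$ with $v\notin K$ *good* if $K\cup\{v\}$ is a clique and $K$ is dominating. Then $\varphi$ says that a good pair exists. Let $Z_k$ count the good pairs with $|K|=k$. Since $p^{\binom{k+1}2}=q^{k(k+1)}$,
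$$\mathbb EZ_k=(k+1)\binom n{k+1}q^{k(k+1)}(1-q^k)^{n-k-1}=(k+1)\,\beta(k,k+1).\tag{3}$$
This is small unless $nq^k$ is close to $k$. As $nq^k$ changes by a constant factor at each step, such a $k$ exists for some $n$ and not for others.

### A subsequence with limit 0

Let $n=\lfloor mq^{-m-1/2}\rfloor$, where $m\to\infty$ through the integers. For any fixed $q\in(0,1)$ there is $c>0$ such that, for large $m$,
$$\beta(a,t)\le e^{-c\max(m,t)}\qquad\text{whenever }1\le a\le t\le a+m^{2/3}.\tag{4}$$
Indeed, if $a\le m$, then $nq^a\ge mq^{-1/2}-1$ and $t\le m+m^{2/3}$. If $a>m$, then $nq^a\le mq^{1/2}$ and $t>m$. In both cases Chernoff's bound applies with $\gamma=q^{-1/4}$.

By (3) and (4),
$$\mathbb P(G(n,p)\models\varphi)\le\sum_{k\ge1}(k+1)e^{-c\max(m,k)}\to0.$$

### A subsequence with limit 1

Let $n=\lfloor kq^{-k}\rfloor$, where $k\to\infty$. Then $k-q^k\le nq^k\le k$, so (3) gives
$$\mu:=\mathbb EZ_k\sim\frac{k^{k+1}e^{-k}}{k!}\sim\sqrt{\frac k{2\pi}}\to\infty.$$
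Fix a pair $(K,v)$ with $|K|=k$, and let $\mathcal A$ be the event that it is good. Then $\mathbb P(\mathcal A)\sim p^{\binom{k+1}2}e^{-k}$. By (1), it suffices to prove $\mathbb E[Z_k\mid\mathcal A]\le(1+o(1))\mu$.

For any pair $(K',v')$ with $|K'|=k$, put
$$j=\bigl|(K\cup\{v\})\cap(K'\cup\{v'\})\bigr|,\qquad i=k+1-j,\qquad d=|K'\setminus K|\ge k-j.$$
At least $n-2k-2$ vertices lie outside both pairs. Each of them, independently, has a neighbour in both $K$ and $K'$ with probability $1-q^k(2-q^d)$. Therefore both pairs are good with probability at most
$$(1+o(1))\,p^{2\binom{k+1}2-\binom j2}e^{-k(2-q^d)},$$
uniformly in $(K',v')$. Divide by $\mathbb P(\mathcal A)$ and use $p^{\binom{k+1}2-\binom j2}=q^{i(k+j)}$ to get
$$\mathbb P\bigl((K',v')\text{ is good}\mid\mathcal A\bigr)\le(1+o(1))\,q^{i(k+j)}e^{-k(1-q^d)}.\tag{5}$$

Let $T_j$ be the contribution to $\mathbb E[Z_k\mid\mathcal A]$ of the pairs with overlap $j$. There are at most $(k+1)\binom{k+1}j n^i/i!$ such pairs. Since $nq^k\le k$, for $j\le k$ we obtain
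$$T_j\le(1+o(1))\,(k+1)\binom{k+1}j q^{ij}\,\frac{k^i}{i!}\,e^{-k(1-q^{k-j})}.$$
The last factor is always at most $1$, and it is $(1+o(1))e^{-k}$ for $j\le k/2$. Thus, for large $k$:

- For $j=0$, we have $T_0\le(1+o(1))\mu$.
- For $1\le j\le k/2$, the bounds $k^i/i!\le e^k$ and $i\ge k/2$ give $T_j\le2\bigl((k+1)^2q^{k/2}\bigr)^j$.
- For $k/2<j\le k$, the bound $\binom{k+1}j\le(k+1)^i$ gives $T_j\le2\bigl((k+1)^3q^{k/2}\bigr)^i$, where $i\ge1$.
- For $j=k+1$, the pair $(K,v)$ contributes $1$. The other $k$ pairs have $d=1$, so by (5) they contribute $O(ke^{-pk})$.

Both geometric series sum to $o(1)$. Hence
$$\mathbb E[Z_k\mid\mathcal A]\le(1+o(1))\mu+1+o(1)=(1+o(1))\mu.$$
This completes the proof of Theorem 1. ∎

## 5. Supplement: non-convergence for every $p$

We now prove Theorem 2, so $p$ is arbitrary. Consider triples $(A,B,v)$ in which $A$, $B$ and $\{v\}$ are disjoint. Call such a triple *good* if its union $I=A\cup B\cup\{v\}$ is independent and every vertex outside $I$ has a neighbour in $A$ and a neighbour in $B$. Let $\mathcal Q$ be the property that a good triple exists.

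This is modelled on [9], which uses two cliques and a common neighbour, and recovers one clique as the common non-neighbourhood of the other. Here every pair inside $I$ is a non-edge, which makes the calculation work for all $p$.

### 5.1 The sentences

Let $\theta(A,B,C)$ say that the three sets are disjoint, $C\ne\varnothing$, their union is independent, and every other vertex has a neighbour in $A$ and a neighbour in $B$. This takes two variables and depth two. Such sets exist exactly when $\mathcal Q$ holds, since all but one vertex of $C$ can be moved to $A$.

**(a)** Substitute the following formulas into $\theta$, swapping the names $x,y$ where needed, and quantify $X$ existentially:
$$\begin{aligned}
C(x)&:=\neg X(x)\wedge\forall y\,(x\sim y\to X(y)),\\
A(x)&:=X(x)\wedge\forall y\,(x\sim y\to\neg C(y)),\\
B(x)&:=\neg A(x)\wedge\neg C(x)\wedge\forall y\,(x\sim y\to\neg A(y)).
\end{aligned}$$
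The resulting sentence has two first-order variables and implies $\mathcal Q$.

Conversely, let $(A,B,v)$ be good in a rich graph, and take $X=A\cup N(v)$. The vertex $v$ satisfies the first formula, and no other $u\notin X$ does. Indeed, if $u\notin I$, it has a neighbour in $B$. If $u\in B$, it has a neighbour outside $N(v)$ by richness, and this neighbour is not in $A$. So the first formula defines $\{v\}$. The other two then define $A$ and $B$. The sentence is therefore a.a.s. equivalent to $\mathcal Q$.

**(b)** Put $B(x):=\neg X(x)\wedge\forall y\,(x\sim y\to\neg X(y))$. Assert that there is $X$ such that:

- $X\cup B$ is independent;
- every vertex outside $X\cup B$ has a neighbour in $B$;
- for some $v\in X$, every neighbour of $v$ has a neighbour in $X\setminus\{v\}$.

Each condition has depth three. Together they say that $(X\setminus\{v\},B,v)$ is good. Every good triple arises in this way, with $X=A\cup\{v\}$.

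**(c)** Use $\exists X\,\exists Y\,\theta(X\setminus Y,\,Y\setminus X,\,X\cap Y)$.

It remains to show that $\mathbb P(\mathcal Q)$ oscillates.

### 5.2 The lower limit

Unless the graph has no edges, a good triple has $A,B\ne\varnothing$. By symmetry, consider sizes $1\le a=|A|\le b=|B|$ with $a+b<n$. The expected number of such good triples is
$$(b+1)\binom n{b+1}\binom{n-b-1}a q^{\binom{a+b+1}2}\bigl[(1-q^a)(1-q^b)\bigr]^{n-a-b-1}.$$
Since $\binom{a+b+1}2=a(b+1)+ab+\binom{b-a+1}2$, this equals
$$(b+1)\,q^{\binom{b-a+1}2}\,\beta(a,b+1)\cdot\frac{\mathbb P(\mathrm{Bin}(n-b-1,q^b)=a)}{(1-q^a)^a}.$$
The fraction is bounded by a constant depending only on $q$, because $(1-q^a)^a\to1$ as $a\to\infty$.

Take $n=\lfloor mq^{-m-1/2}\rfloor=e^{O(m)}$. The terms with $b-a+1>m^{2/3}$ sum to $O(n^3q^{m^{4/3}/3})=o(1)$. By (4), the others sum to $O\bigl(\sum_b b^2e^{-c\max(m,b)}\bigr)=o(1)$. So $\mathbb P(\mathcal Q)\to0$ along this subsequence.

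### 5.3 The upper limit

Take $n=\lfloor kq^{-k}\rfloor$ and $s=2k+1$. From now on, all triples have $|A|=|B|=k$. Since $\binom s2=ks$, each is good with probability $q^{ks}(1-q^k)^{2(n-s)}\sim q^{ks}e^{-2k}$. The number $Z$ of good triples therefore has mean
$$\mu\sim\frac{k^se^{-2k}}{k!^2}\to\frac1{2\pi}.$$

Fix a triple $(A,B,v)$ with union $I$, and let $\mathcal A$ be the event that it is good. For a $k$-set $C$, put
$$d(C)=\min(|C\setminus A|,|C\setminus B|).$$
The larger of these two numbers is at least $k/2$.

Let $(A',B',v')$ have union $I'$, and put $j=|I\cap I'|$ and $i=s-j$. By inclusion–exclusion truncated after pairs, a vertex outside $I\cup I'$ has a neighbour in each of $A,B,A',B'$ with probability at most
$$1-q^k\bigl(4-q^{d(A')}-q^{d(B')}-4q^{k/2}\bigr).$$
Also $\binom s2-\binom j2=ik+ij/2$. As in (5), it follows that
$$\mathbb P\bigl((A',B',v')\text{ is good}\mid\mathcal A\bigr)\le(1+o(1))\,q^{ik+ij/2}\,w,\qquad w:=e^{-k(2-q^{d(A')}-q^{d(B')})}.$$

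Each $s$-set $I'$ is the union of $s!/k!^2\le s4^k$ triples. Let $W_j$ be the largest total weight $w$ of these triples, over all $I'$ with overlap $j$. The contribution of overlap $j$ to $\mathbb E[Z\mid\mathcal A]$ is then
$$T_j\le(1+o(1))\binom sj q^{ij/2}\,\frac{k^i}{i!}\,W_j.\tag{6}$$

**Overlaps $j\le k/2$.** Here $d(A'),d(B')\ge k/2$, so $W_j\le(1+o(1))e^{-2k}s!/k!^2$. Using $s!/i!\le(3k)^j$ and $i\ge k$ in (6), we get
$$T_j\le(1+o(1))\,\mu\,(3sq^{k/2})^j.$$
These terms sum to at most $\mu+o(1)$.

**Overlaps $j>k/2$.** We claim that $W_j\le2+o(1)$, uniformly in $j$. Fix an integer $D$ with $q^D\le1/4$, and split the triples with union $I'$ into three groups.

- At most two have $d(A')=d(B')=0$, and each of them has $w=1$.
- Those with $d(A'),d(B')\ge D$ have total weight at most $s4^ke^{-3k/2}=o(1)$, since $e^{3/2}>4$.
- Each remaining triple has $w\le e^{-pk}$. There are only $k^{O(1)}$ of them: one of $A',B'$ arises from $A$ or $B$ by exchanging fewer than $D$ vertices for vertices of $I'$, and the choice of $v'$ then determines the triple.

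This proves the claim. Now (6) gives $T_j\le(2+o(1))(skq^{k/4})^i$, and these terms sum over $i\ge0$ to at most $2+o(1)$.

Thus $\mathbb E[Z\mid\mathcal A]\le\mu+2+o(1)$. By (1), along this subsequence,
$$\mathbb P(\mathcal Q)\ge\frac{\mu}{\mu+2+o(1)}\to\frac1{4\pi+1}.$$
This proves Theorem 2. ∎
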